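\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Fbb}{{\mathbb{F}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\IH}{I\!H}
\newcommand{\Til}{\widetilde}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ch}{Ch}
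\DeclareMathOperator{\re}{Re}

\title{Multiplicities in bi-Lipschitz families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the question of whether the multiplicity is constant in a
bi-Lipschitz trivial family of complex analytic germs. We prove that it is,
in every dimension and codimension and for any Lipschitz constant, provided
that each component of the projectivized tangent cone of the general member
satisfies one of four conditions: its intersection cohomology is
torsion-free; its rational intersection cohomology vanishes in odd degrees;
its general hyperplane section has nonzero vanishing cohomology; or it is
nonsingular. Components failing all four conditions are not covered.

The main step is a rigidity theorem. Under the same conditions on its tangent
cone, an affine variety that is bi-Lipschitz homeomorphic to a cone is itself
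a cone.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A family of complex analytic germs may be topologically trivial and yet change
multiplicity. The curves parametrized by $u\mapsto (u^2,u^3,tu)$ are all
discs, and only the one with $t=0$ is singular. In this example the
trivializing homeomorphisms distort distances without bound as $t\to 0$. The
question considered here is whether this must happen: {\em is a bi-Lipschitz
trivial family equimultiple?\/} We obtain an affirmative answer in all
dimensions and codimensions, outside of an explicit exceptional class of
tangent cones.

This is the metric form, for families, of Zariski's multiplicity question
(\cite{Za}). Whitney equisingular families are equimultiple by a theorem of
Hironaka (\cite{Hi}), and Comte proved that a bi-Lipschitz homeomorphism
preserves the multiplicity if its Lipschitz constants are close enough to~$1$
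(\cite{Co}). With no restriction on the constants, the multiplicity is known
to be a bi-Lipschitz invariant of germs of dimension $\le 2$ (\cite{FFS}), and
there are results for hypersurfaces whose tangent cone has components with
isolated singularities (\cite{FS1}) and for hypersurfaces in $\Cbb^4$
(\cite{Sam2}). For families of isolated hypersurface singularities it is
enough that the Milnor number be constant (\cite{FP}).

From dimension~$3$ on, however, the multiplicity is {\em not\/} a bi-Lipschitz
invariant. Birbrair, Fernandes, Sampaio and Verbitsky observed that the cones
over $\Pbb^1\times\Pbb^1$ embedded by $\mathcal O(a,b)$, with $a$ and $b$
coprime, are all bi-Lipschitz homeomorphic, while their multiplicity is $2ab$
(\cite{BFSV}). Thus the question cannot be answered by comparing two members
of the family as metric spaces. One has to use the fact that one of them
degenerates to the other.

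Our main result (Theorem~\ref{main}) states that a bi-Lipschitz trivial family
is equimultiple if every irreducible component $Z$ of the projectivized
tangent cone of its general member satisfies {\em at least one\/} of the
following conditions:
\begin{itemize}
\item the intersection cohomology $\IH^*(Z;\Zbb)$ is torsion-free;
\item $\IH^*(Z;\Qbb)$ vanishes in odd degrees;
\item a general hyperplane section of $Z$ has nonzero vanishing cohomology;
\item $Z$ is nonsingular.
\end{itemize}
The singularities need not be isolated, and the tangent cone need not be
reduced. The trivialization is not required to be subanalytic, or even
continuous in the parameter. In particular the theorem applies to the germs
of \cite{BFSV}.

In \S\ref{limits} we show that a drop in multiplicity produces, after
rescaling, an affine variety $Y$ which is bi-Lipschitz homeomorphic to a cone
without being one (Proposition~\ref{bubble}). The rest of the paper aims at
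excluding such varieties (Theorem~\ref{rigid}). For varieties that are
bi-Lipschitz homeomorphic to a linear space, this was done by Fernandes and
Sampaio (\cite{FS2}).

In \S\ref{ends} we compare the tangent cones of $Y$ at the origin and at
infinity. Each of them determines a sequence of positive rational numbers, the
first of which is its degree. We prove that none of these numbers can decrease
from the origin to infinity, by the Hodge--Riemann relations, while two
products of them are controlled by torsion (Theorem~\ref{product}). This takes
care of the first two conditions. The idea of reading a degree from the
torsion in the cohomology of a link goes back to Prill (\cite{Pr}); see
\cite{FK} for a related use of integral homology.

In \S\ref{cycles} we treat the other two conditions, by means of the
characteristic cycle and the Fourier transform of the intersection complex.
The irreducibility argument used there is akin to the conjugacy of vanishing
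cycles in Lefschetz theory; for hypersurfaces with isolated singularities,
compare Huh's criterion for being a cone (\cite{Hu}).

We do not settle the question for components violating all four conditions at
once. We discuss what is left in \S\ref{left}.

\section{Bi-Lipschitz limits}\label{limits}

\subsection{}\label{conv}
Analytic sets will be reduced and pure-dimensional, and will carry the
distance induced from $\Cbb^N$. A map is $K$-bi-Lipschitz if it changes
distances by a factor between $K^{-1}$ and $K$. A {\em cone\/} is an algebraic
subset of $\Cbb^N$ stable under multiplication by scalars. We write $C(A)$ for
the reduced tangent cone of $A$ at~$0$, and $B_r$ for the ball of radius $r$
about~$0$.

A {\em family\/} is an analytic subset $\cW$ of $\Omega\times\Delta$, where
$\Omega$ is a ball about $0$ or all of $\Cbb^N$ and $\Delta$ is a disc, which
contains $\{0\}\times\Delta$ and has no component in a fiber. Its reduced
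fibers are denoted $W_s$, and $[W_0]$ is the special fiber as a cycle.

\begin{defin}\label{unif}
A family $\cX$ is {\em uniformly bi-Lipschitz\/} if there are constants $K$,
$R$, $\rho>0$ and, for all small $t$, $K$-bi-Lipschitz maps
$h_t:X_0\cap B_R\to X_t$ such that $h_t(0)=0$ and the image of $h_t$ contains
$X_t\cap B_\rho$.
\end{defin}

A family which is bi-Lipschitz trivial along $\{0\}\times\Delta$ is clearly
uniformly bi-Lipschitz.

We will use two facts from Sampaio's paper \cite{Sam1}. The first is a
compactness argument. Assume that closed sets $A_\nu$, $A'_\nu$ converge to
$A$, $A'$ in the local Hausdorff sense, and let $g_\nu$ be $K$-bi-Lipschitz
maps from $A_\nu$ to $A'_\nu$ fixing $0$. It is enough that they be defined,
and onto, within balls whose radii tend to infinity. Extending the $g_\nu$ to
Lipschitz maps of $\Cbb^N$ and applying the Arzel\`a--Ascoli theorem, one
finds that a subsequence converges to a $K$-bi-Lipschitz homeomorphism
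$A\to A'$. In particular, $K$-bi-Lipschitz homeomorphic germs have
$K$-bi-Lipschitz homeomorphic tangent cones.

The second fact is that a germ which is bi-Lipschitz homeomorphic to a
nonsingular germ is nonsingular. Hence bi-Lipschitz homeomorphisms preserve
singular loci, and therefore irreducible components.

\subsection{}
We denote by $\cI_W$ the intersection complex of $W$ for the middle
perversity, with coefficients in $\Zbb$ or in a field, normalized so as to be
the constant sheaf in degree~$0$ on the nonsingular part. It is invariant
under homeomorphisms. Among constructible complexes which are constant of rank
one on a dense Zariski open set, it is characterized by vanishing conditions
on its stalks and costalks (\cite{GM}). The functors of nearby and vanishing
cycles for the parameter of a family are denoted $\psi$ and $\varphi$.

\begin{lemma}\label{limit}
Let $\cW\subset\Cbb^N\times\Delta$ be a family, and let $M\ni 0$ be a closed
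analytic subset of $\Cbb^N$. Assume that for a sequence of nonzero
$s_\nu\to 0$ there are $K$-bi-Lipschitz homeomorphisms
$g_\nu:M\to W_{s_\nu}$ fixing $0$. Then
\begin{enumerate}
\item there is a $K$-bi-Lipschitz homeomorphism $M\to W_0$ fixing $0$;
\item $\psi\,\cI_\cW\cong\cI_{W_0}$, and the cycle $[W_0]$ is reduced;
\item with coefficients in a field, $\varphi\,\cI_\cW=0$.
\end{enumerate}
The last two statements also hold, near the origin, for a uniformly
bi-Lipschitz family.
\end{lemma}

\begin{proof}
By \S\ref{conv} we may assume that the $g_\nu$ converge to a $K$-bi-Lipschitz
homeomorphism $g:M\to W_0$. Fix $x\in M$ and let $y=g(x)$. Let $U(r)$ be the
set of points of $M$ at distance $<r$ from $x$, and $V_\nu(r)$ the set of
points of $W_{s_\nu}$ at distance $<r$ from $y$. With $c=2K$, for fixed $r$
and large $\nu$ we have
$$V_\nu(r)\subset g_\nu U(cr)\subset V_\nu(c^2r)\subset g_\nu U(c^3r)\quad.$$
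Take $r$ small and then $\nu$ large. The intersection cohomology of the first
and of the third set computes the stalk of $\psi\,\cI_\cW$ at $y$, and the
restriction from the third to the first is an isomorphism. Likewise the second
and the fourth compute the stalk of $\cI_M$ at $x$. It follows that all three
restrictions are isomorphisms. The same argument with compact supports applies
to the costalks.

Thus $\psi\,\cI_\cW$ has the same stalks and costalks as
$g_*\cI_M\cong\cI_{W_0}$. Its rank at a general point of a component of $W_0$
is the multiplicity of that component in $[W_0]$. So this multiplicity is~$1$,
and $\psi\,\cI_\cW$ is generically the constant sheaf, with trivial monodromy.
The characterization of $\cI_{W_0}$ now gives (2).

Over a field, an endomorphism of $\cI_{W_0}$ is determined by its restriction
to a dense open set, so the monodromy $T$ of $\psi\,\cI_\cW$ is the identity.
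Up to a shift, $\cI_\cW$ is a perverse sheaf with no subobject or quotient
supported on $W_0$. Hence $\varphi\,\cI_\cW$ is the image of $T-1$, and (3)
follows.

The argument is local. For a uniformly bi-Lipschitz family it applies over
$B_\rho$, once $\rho$ is decreased so that $2K\rho<R$.
\end{proof}

\subsection{}
Here are the conditions mentioned in the introduction.

\begin{defin}\label{adm}
An irreducible projective variety $Z\subset\Pbb^{N-1}$ of dimension $m$ is
{\em admissible\/} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $\IH^*(Z;\Zbb)$ is torsion-free;
\item[(b)] $\IH^j(Z;\Qbb)=0$ for all odd $j$;
\item[(c)] $\dim \IH^{m-1}(Z\cap H;\Qbb)>\dim \IH^{m-1}(Z;\Qbb)$ for a general
hyperplane $H$;
\item[(d)] $Z$ is nonsingular.
\end{enumerate}
\end{defin}

\begin{example}\label{exadm}
Curves and nonsingular complete intersections satisfy (a); toric varieties and
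Schubert varieties satisfy (b).

Both (a) and (b) pass from $Z$ to the projective cone $Z^+$ over $Z$. Indeed,
$\IH^j(Z^+)$ equals $\IH^j(Z)$ for $j\le m$, is a subgroup of it for $j=m+1$,
and equals $\IH^{j-2}(Z)$ for $j\ge m+2$. Thus these two conditions are
preserved when a tangent cone is multiplied by a linear space.
\end{example}

\begin{lemma}\label{admlimit}
In the situation of Lemma~\ref{limit}, assume that $M$ is irreducible and that
the $W_s$ are cones, and let $Z_s$ be their projectivizations. If $Z_s$ is
admissible for small $s\ne 0$, then so is $Z_0$.
\end{lemma}

\begin{proof}
Each of the four conditions is independent of $s$ for small $s\ne 0$. By
Lemma~\ref{limit}~(1), $Z_0$ is irreducible, and it is nonsingular if $Z_s$
is.

The punctured cones are $\Cbb^*$-bundles over the $Z_s$, so
Lemma~\ref{limit}~(2) holds for the proper family $\{Z_s\}$ as well. Hence
$\IH^*(Z_0;\Zbb)\cong \IH^*(Z_s;\Zbb)$, which takes care of (a) and (b). A
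general hyperplane $H$ is transversal to the strata in $Z_0$ of a Whitney
stratification of this family. Restriction to $H$ then commutes with $\psi$
and preserves intersection complexes. Therefore
$\IH^*(Z_0\cap H)\cong \IH^*(Z_s\cap H)$, and this takes care of (c).
\end{proof}

\subsection{}
We can now replace the local question with a global one.

\begin{defin}
An irreducible algebraic variety $Y\subset\Cbb^N$ containing $0$ is {\em
conical\/} if there are a cone $M$ and a bi-Lipschitz homeomorphism $M\to Y$
fixing~$0$.
\end{defin}

\begin{prop}\label{bubble}
Let $\cX$ be a uniformly bi-Lipschitz family, such that the components of
$\Pbb C(X_t)$ are admissible for small $t\ne 0$. If
$\mult_0X_t\ne\mult_0X_0$ for small $t\ne0$, then there is a conical variety
$Y$ which is not a cone, and for which $\Pbb C(Y)$ is admissible.
\end{prop}

\begin{proof}
Let $n=\dim X_0$. We use the following standard facts on positive holomorphic
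$n$-chains $A$ (\cite{Ch}). The ratio $\theta(A,r)$ between the volume of
$A\cap B_r$ and that of a ball of radius $r$ in $\Cbb^n$ is continuous and
nondecreasing in $r$, and tends to $\mult_0A$ as $r\to0$. A sequence of chains
with locally bounded volumes has a subsequence converging to a chain, and the
supports converge as well. A chain in $\Cbb^N$ with bounded $\theta$ is
algebraic.

Let $e=\mult_0X_t$ for small $t\ne0$. The cycle $[X_0]$ is reduced by
Lemma~\ref{limit}, so $\theta(X_t,r)\to\theta(X_0,r)$ as $t\to0$. Hence
$e\le\mult_0X_0$, and by hypothesis $e+1\le \mult_0X_0$. We can therefore find
radii $r_t\to0$ such that $\theta(X_t,r_t)=e+\frac12$. Along a sequence
$t_\nu\to0$, the sets $A_\nu=X_{t_\nu}/r_{t_\nu}$ converge to an algebraic
chain $A$ in $\Cbb^N$, for which
$$\theta(A,r)\ge e\quad\text{for all $r$}\quad,\qquad
\theta(A,1)=e+\tfrac12\quad.$$
Thus $\mult_0A=e$. Since $\theta(A,1)$ is not an integer, some irreducible
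component $Y$ of $A$ is not a cone.

The sets $X_0/r_{t_\nu}$ converge to $C(X_0)$. By \S\ref{conv}, the maps
$x\mapsto h_{t_\nu}(r_{t_\nu}x)/r_{t_\nu}$ yield a bi-Lipschitz homeomorphism
from $C(X_0)$ onto the support of $A$, fixing $0$. It maps a component of
$C(X_0)$ onto $Y$. So $Y$ is conical, and $C(Y)$ is irreducible.

We claim that $C(A)$ is the limit of the cones $C(A_\nu)=C(X_{t_\nu})$. Choose
linear coordinates $(u,w)\in\Cbb^n\times\Cbb^{N-n}$ such that $\{u=0\}$ meets
$C(A)$ only at $0$. In a suitable small polydisc, $A$ is a branched cover of
degree $e$ of a polydisc in $\Cbb^n$, and hence so is $A_\nu$ for large $\nu$.
As $\mult_0A_\nu=e$, the subspace $\{u=0\}$ meets $C(A_\nu)$ only at $0$. For
a linear form $\ell$, let
$$F_\nu(z,u)=\prod(z-\ell(w))\quad,$$
where the product is over the $e$ points $(u,w)$ of this cover lying over $u$.
Then $F_\nu$ has order $e$ at the origin, and its term of degree $e$ is the
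analogous product for the tangent cone of $A_\nu$, counted with
multiplicities. The $F_\nu$ converge to the corresponding function for $A$,
hence so do their terms of degree $e$. As $\ell$ is arbitrary, the claim
follows.

Finally, for small $t\ne0$ the cones $C(X_t)$ are the fibers of a family
$\cC$, namely the union of those components of the normal cone of
$\{0\}\times\Delta$ in $\cX$ which dominate $\Delta$. After a finite base
change, each component of $\cC$ has irreducible general fibers. These are
$K$-bi-Lipschitz homeomorphic to components of $C(X_0)$, and along a
subsequence to the same one. By Lemma~\ref{admlimit}, the special fiber of
each component of $\cC$ is an irreducible cone with admissible
projectivization. By the claim, $C(Y)$ is one of these special fibers.
\end{proof}

\begin{example}
Applied to the curves $(u^2,u^3,tu)$ of the introduction, the same rescaling
produces a parabola. This is homeomorphic to a line, but it is not conical:
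its tangent cone at infinity is a double line, against
Lemma~\ref{limit}~(2).
\end{example}

\section{The two ends of a conical variety}\label{ends}

\subsection{}\label{setup}
Let $Y$ be a conical variety of dimension $m+1$, and let $g:M\to Y$ be as in
the definition. The varieties $Y/s$ and $sY$ form two families, whose special
fibers are the tangent cones $C_0$ and $C_\infty$ of $Y$ at the origin and at
infinity. The maps $g(sx)/s$ and $s\,g(x/s)$ show that Lemma~\ref{limit}
applies to both. In particular the projectivizations $Z_0$, $Z_\infty$ of
these cones are irreducible, and
$$\mult_0Y=\deg Z_0\quad,\qquad \deg Y=\deg Z_\infty\quad.$$
Recall that $Y$ is a cone if and only if $\mult_0Y=\deg Y$.

Let $\Til Y$ be the closure of $U=Y\smallsetminus\{0\}$ in the blow-up of
$\Pbb^N$ at $0$. The exceptional divisor $E$ and the hyperplane at infinity
$D$ cut $Z_0$ and $Z_\infty$ on $\Til Y$, with multiplicity one. We let $Z$
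stand for either of these varieties, $i$ for its inclusion in $\Til Y$, and
$h$ for its hyperplane class.

Away from their axes, the total spaces of our two families are
$\Cbb^*$-bundles over neighborhoods of $Z_0$ and $Z_\infty$ in $\Til Y$. By
Lemma~\ref{limit}, the complex $\cI_{\Til Y}$ with rational coefficients has
no vanishing cycles for a local equation of $E$ or $D$, and
\begin{equation}\label{purity}
i^*\cI_{\Til Y}\cong\cI_Z\quad,\qquad i^!\cI_{\Til Y}\cong\cI_Z[-2]\quad.
\end{equation}
So we have restriction, Gysin and residue maps, just as for a nonsingular
divisor in a nonsingular variety.

Set $A^j=\IH^j(U;\Zbb)$. These groups are seen from both ends.

\begin{lemma}\label{gysin}
For $Z=Z_0$ and for $Z=Z_\infty$ there is an exact sequence
$$\cdots\to \IH^{j-2}(Z;\Zbb)\overset h\longrightarrow \IH^j(Z;\Zbb)
\overset p\longrightarrow A^j\overset{\res}\longrightarrow
\IH^{j-1}(Z;\Zbb)\overset h\longrightarrow\cdots$$
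With rational coefficients, $p\,i^*$ is the restriction from $\Til Y$ to $U$,
and $\res$ is the residue along $Z$, up to sign.
\end{lemma}

\begin{proof}
Let $\iota:U\to\Til Y$ be the inclusion, and let
$\pi:C\smallsetminus\{0\}\to Z$ be the punctured cone over $Z$. By
Lemma~\ref{limit}~(2), the specialization of $\cI_U$ to the punctured normal
bundle of $E$, resp.~$D$, is the intersection complex of
$C\smallsetminus\{0\}$, that is, $\pi^*\cI_Z$. Hence
$i^*R\iota_*\cI_U\cong R\pi_*\pi^*\cI_Z$ (\cite{KS}, \S4.2). The Gysin
triangle of $\pi$ then reads
$$\cI_Z\longrightarrow i^*R\iota_*\cI_U\longrightarrow\cI_Z[-1]
\overset{\pm h}\longrightarrow\cI_Z[1]\quad.$$
The cohomology of the middle term is the intersection cohomology of the
corresponding end of $U$. This is $A^*$, since $g$ identifies $U$ with the
product of the link of $M$ and a real line. The exact sequence follows.

Over $\Qbb$, the triangle is the one given by perverse truncation of the
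middle term. By \eqref{purity}, so is the triangle
$i^*\cI_{\Til Y}\to i^*R\iota_*\cI_U\to i^!\cI_{\Til Y}[1]$. The two
therefore agree up to automorphisms of $\cI_Z$, and these are $\pm1$ as one
sees at a general point of $Z$.
\end{proof}

\subsection{}
For $0\le j\le m$ let $P^j\subset \IH^j(Z;\Qbb)$ be the primitive part, that
is, the kernel of $h^{m-j+1}$. By the hard Lefschetz theorem for intersection
cohomology (\cite{Sai}, \cite{dCM}), Lemma~\ref{gysin} gives isomorphisms
$$p:P^j\overset\sim\longrightarrow A^j_\Qbb\quad,\qquad
\res:A^{2m+1-j}_\Qbb\overset\sim\longrightarrow h^{m-j}P^j\quad.$$

\begin{defin}
We let $\delta_j(Z)$ be the absolute value of the determinant of
$$\lambda_Z=\res^{-1}\circ\, h^{m-j}\circ p^{-1}\;:\;
A^j_\Qbb\longrightarrow A^{2m+1-j}_\Qbb\quad,$$
computed in bases of $A^j$ and $A^{2m+1-j}$ modulo torsion. We let $\tau(Z)$
be the number of torsion elements of $\IH^*(Z;\Zbb)$ which are killed by $h$.
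\end{defin}

For instance, $\delta_0(Z)=\deg Z$. The individual numbers $\delta_j$ are not
determined by the topology of $U$, but two products of them nearly are.

\begin{lemma}\label{dets}
For $\epsilon=0$ and for $\epsilon=1$, the number
$$\tau(Z)\prod_{j\le m,\;\, j\equiv\epsilon\bmod 2}\delta_j(Z)$$
depends only on the groups $A^j$. In particular, it is the same for $Z_0$ and
for $Z_\infty$.
\end{lemma}

\begin{proof}
For a finitely generated abelian group $G$ with a chosen basis of $G_\Qbb$,
let $v(G)$ be the covolume of $G/\Tors G$ in this basis, divided by
$|\Tors G|$. This quantity is multiplicative in short exact sequences with
compatible bases.

Write $H^k=\IH^k(Z;\Zbb)$. Let $\Ker^k\subset H^k$ be the kernel of $h$, and
let $\Cok^k=H^k/hH^{k-2}$. Thus $\Ker^k$ is finite for $k<m$, and $\Cok^k$ is
finite for $k>m$. Choose bases of the $P^j$. Their nonzero images under the
powers of $h$ form a basis of $H^*_\Qbb$, which induces compatible bases for
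all the groups in the exact sequences
$$0\to\Ker^k\to H^k\to H^{k+2}\to\Cok^{k+2}\to0\quad,$$
$$0\to\Cok^k\to A^k\to\Ker^{k-1}\to0\quad.$$
Multiplying the relations given by the first sequence over all
$k\equiv\epsilon$, the terms $v(H^k)$ cancel, and we get
$$\prod_{k\equiv\epsilon}v(\Ker^k)=\prod_{k\equiv\epsilon}v(\Cok^k)\quad.$$
The second sequence gives $v(A^k)=v(\Cok^k)\,v(\Ker^{k-1})$. Therefore
$$\prod_{j\le m,\;j\equiv\epsilon}\frac{v(A^j)}{v(A^{2m+1-j})}
=\frac{\prod_{j\le m,\;j\equiv\epsilon}v(\Cok^j)\,v(\Ker^{j-1})}
{\prod_{k\ge m,\;k\equiv\epsilon}v(\Ker^k)\,v(\Cok^{k+1})}
=\frac{\prod_{k>m}|\Cok^k|}{\prod_{k<m}|\Ker^k|}\quad.$$
For $k>m$ we have $|\Tors A^k|=|\Cok^k|\cdot|\Tors\Ker^{k-1}|$, so the
right-hand side equals $\tau(Z)^{-1}\prod_{k>m}|\Tors A^k|$. On the other hand
$\lambda_Z$ matches the chosen bases, so
$$\frac{v(A^j)}{v(A^{2m+1-j})}
=\delta_j(Z)\,\frac{|\Tors A^{2m+1-j}|}{|\Tors A^j|}\quad.$$
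The statement follows.
\end{proof}

\begin{example}
For the cones of \cite{BFSV} one finds $\delta_0=2ab$ and $\delta_2=1/(2ab)$.
An increase in the degree is compensated by a decrease in $\delta_2$.
\end{example}

\subsection{}
No such compensation is possible between the two ends of one algebraic
variety.

\begin{lemma}\label{mono}
For $0\le j\le m$ we have $\delta_j(Z_\infty)\ge\delta_j(Z_0)$.
\end{lemma}

\begin{proof}
All coefficients in this proof are rational or real. A class $\alpha\in A^j$
has no residues, because $h$ is injective on $\IH^{j-1}(Z)$. So it lifts to
$\IH^j(\Til Y)$. The lift may be modified by the classes $i_*\beta$ with
$\beta\in \IH^{j-2}(Z)$, which restrict to $\pm h\beta$ on $Z$ and to zero on
the other end. Hence there is a unique lift $\Til\alpha$ whose restrictions
$\alpha_0$, $\alpha_\infty$ to $Z_0$, $Z_\infty$ are both primitive. These
restrictions are the classes $p^{-1}\alpha$.

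The maps $i^*$ are morphisms of Hodge structures (\cite{Sai}). So the lifts
$\Til\alpha$ form a Hodge substructure of $\IH^j(\Til Y)$, which maps
isomorphically onto the primitive part at either end. Define two bilinear
forms on $A^j$ by
$$Q_0(\alpha,\beta)=\int_{Z_0}\alpha_0\,\beta_0\,h^{m-j}\quad,\qquad
Q_\infty(\alpha,\beta)=\int_{Z_\infty}\alpha_\infty\,\beta_\infty\,h^{m-j}
\quad.$$

For rational $c$ with $0<c<1$, the class $\eta=D-cE$ is ample on $\Til Y$. It
restricts to $h$ on $Z_\infty$ and to $ch$ on $Z_0$, so
$$\eta^{k+1}\Til\alpha=i_*(h^k\alpha_\infty)-c^{k+1}\,i_*(h^k\alpha_0)\quad.$$
Taking $k=m-j+1$ shows that $\Til\alpha$ is primitive for $\eta$. Taking
$k=m-j$ gives
$$\int_{\Til Y}\Til\alpha\,\Til\beta\,\eta^{m+1-j}
=Q_\infty(\alpha,\beta)-c^{m+1-j}Q_0(\alpha,\beta)\quad.$$
Now apply the Hodge--Riemann relations for intersection cohomology
(\cite{Sai}, \cite{dCM}) on $Z_0$ and on $\Til Y$. After twisting by the Weil
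operator and by the usual sign, which depends only on $j$, both $Q_0$ and
$Q_\infty-c^{m+1-j}Q_0$ become positive definite symmetric forms on
$A^j_\Rbb$. Letting $c\to1$, we obtain $|\det Q_\infty|\ge|\det Q_0|>0$.

It remains to compare these determinants with the $\delta_j$. For
$\gamma\in A^{2m+1-j}$, the Gysin images of the two residues of $\gamma$ add
up to zero in $\IH^*(\Til Y)$. Pairing with $\Til\alpha$, we find
$$\int_{Z_0}\alpha_0\cdot\res\gamma
=\pm\int_{Z_\infty}\alpha_\infty\cdot\res\gamma\quad,$$
with a sign independent of $\alpha$ and $\gamma$. Denote the left-hand side by
$\langle\alpha,\gamma\rangle$. Then
$Q_0(\alpha,\beta)=\langle\alpha,\lambda_{Z_0}\beta\rangle$ and
$Q_\infty(\alpha,\beta)=\pm\langle\alpha,\lambda_{Z_\infty}\beta\rangle$.
Therefore
$$\frac{\delta_j(Z_\infty)}{\delta_j(Z_0)}
=\frac{|\det Q_\infty|}{|\det Q_0|}\ge1\quad.\qedhere$$
\end{proof}

\subsection{}
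Combining the two lemmas gives a statement valid for every conical variety.

\begin{theorem}\label{product}
Let $Y$ be a conical variety. Then
$$1\;\le\;\frac{\deg Y}{\mult_0Y}\;\le\;
\prod_{j\text{ even}}\frac{\delta_j(Z_\infty)}{\delta_j(Z_0)}\;=\;
\prod_{j\text{ odd}}\frac{\delta_j(Z_\infty)}{\delta_j(Z_0)}\;=\;
\frac{\tau(Z_0)}{\tau(Z_\infty)}\quad.$$
\end{theorem}

\begin{proof}
The equalities follow from Lemma~\ref{dets}. Each factor is $\ge1$ by
Lemma~\ref{mono}, and the factor with $j=0$ is $\deg Y/\mult_0Y$.
\end{proof}

\begin{corol}\label{ab}
If $Z_0$ satisfies condition {\rm(a)} or {\rm(b)} of Definition~\ref{adm},
then $Y$ is a cone.
\end{corol}

\begin{proof}
In case (a) we have $\tau(Z_0)=1$, so the last ratio is $\le1$. In case (b) we
have $A^j_\Qbb=0$ for odd $j\le m$, so the product over odd $j$ is~$1$. In
both cases $\deg Y=\mult_0Y$.
\end{proof}

\section{Characteristic cycles and equimultiplicity}\label{cycles}

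\subsection{}\label{fourier}
We recall what we need concerning the Fourier transform, with coefficients in
a field (\cite{Br}; \cite{KS}, \S\S3.7, 5.5, 10.3). Let $V$ be a complex
vector space. Let $F$ be a constructible complex on $V$ which is {\em
monodromic,\/} that is, whose cohomology sheaves are locally constant on the
$\Cbb^*$-orbits. Its transform $\widehat F$ is a monodromic complex on
$V^\vee$, with stalks
$$\widehat F_\xi=R\Gamma_c(\{x\in V:\re\xi(x)\le0\},F)\quad.$$
Applying the transform twice gives back $F$, up to a shift and the antipodal
map. Up to a shift, the transform preserves perversity, and hence simplicity.
It preserves characteristic varieties and characteristic cycles under the
identification $T^*V\cong V\times V^\vee\cong T^*V^\vee$.

We write $\Ch(F)$ for the characteristic variety. The support of $\widehat F$
is the projection of $\Ch(F)$ to $V^\vee$, which is also the fiber of $\Ch(F)$
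over $0\in V$. If this support annihilates a line in $V$, then $F$ is pulled
back from the quotient of $V$ by this line.

We will also use the following theorem of Massey (\cite{Ma}): if the vanishing
cycles of a constructible complex $F$ for a holomorphic function $f$ are zero
in a neighborhood of a point $x\in f^{-1}(0)$, then $(x,d_xf)\notin\Ch(F)$.

\subsection{}\label{support}
Let $Y$ be conical, with notation as in \S\ref{setup}. Let
$\cW\subset V=\Cbb^N\times\Cbb$ be the total space of the family $sY$; this is
the affine cone over the closure of $Y$ in $\Pbb^N$. Let $F=\cI_\cW$, let
$L=\{0\}\times\Cbb$ be the axis, and let $\sigma$ be the linear function on
$V^\vee$ given by evaluation at $(0,1)\in L$.

Up to a shift $\widehat F$ is a simple perverse sheaf, so its support $S$ is
irreducible. By Lemma~\ref{limit}~(3) and Massey's theorem we have
$ds\notin S$. Hence $S\ne V^\vee$.

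\begin{lemma}\label{axis}
If $S\subset\{\sigma=0\}$, then $Y$ is a cone. This is the case whenever
$\Ch(F)$ contains the conormal space $T^*_LV$.
\end{lemma}

\begin{proof}
If $S\subset\{\sigma=0\}$ then $F$ is pulled back from $V/L$, so all the
fibers of $\cW$ coincide, and $Y=C_\infty$. If $T^*_LV\subset\Ch(F)$ then $S$
contains the hyperplane $\{\sigma=0\}$. Being irreducible and different from
$V^\vee$, it equals this hyperplane.
\end{proof}

\begin{prop}\label{cd}
If $Z_0$ satisfies condition {\rm(c)} or {\rm(d)} of Definition~\ref{adm},
then $Y$ is a cone.
\end{prop}

\begin{proof}
Assume (c), and use rational coefficients. Let $\ell$ be a general linear form
on $\Cbb^N$, defining a hyperplane $H$, and identify $C_0\cap\{\ell=1\}$ with
$Z_0\smallsetminus H$. The group
$\IH^m(C_0)=\IH^m(C_0\smallsetminus\{0\})$ is a quotient of $\IH^m(Z_0)$, by
the hard Lefschetz theorem. Hence the cokernel of the restriction
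$$\IH^m(C_0)\longrightarrow \IH^m(C_0\cap\{\ell=1\})$$
is the kernel of the Gysin map $\IH^{m-1}(Z_0\cap H)\to \IH^{m+1}(Z_0)$. This
is nonzero, by (c) and Poincar\'e duality. So $\cI_{C_0}$ has nonzero
vanishing cycles at $0$ for a general linear form, that is, its Fourier
transform has full support.

By Lemma~\ref{limit}~(2), $\cI_{C_0}$ is the specialization of $\cI_Y$ at $0$.
Its transform is thus the microlocalization of $\cI_Y$ at $0$, whose support
is contained in $\Ch(\cI_Y)$ (\cite{KS}, \S5.4). Therefore
$T^*_0\Cbb^N\subset\Ch(\cI_Y)$. Over $s\ne0$, the map $(x,s)\mapsto(x/s,s)$
identifies $\cW$ with $Y\times\Cbb^*$. It follows that
$T^*_LV\subset\Ch(F)$, and Lemma~\ref{axis} applies.

Now assume (d), and use coefficients in $\Fbb_2$. The varieties $C_0$, $Y$ and
$C_\infty$ are bi-Lipschitz homeomorphic, so all three are nonsingular away
from $0$. As the cycle $[W_0]$ is reduced, $\cW$ is nonsingular away from $L$.
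By homogeneity, the only possible components of $\Ch(F)$ are the conormal
spaces of $\cW$, of $L$, and of the origin. The last does not occur, since
$S\ne V^\vee$.

Suppose that $Y$ is not a cone. By Lemma~\ref{axis}, $\sigma$ does not vanish
identically on $S$, and the characteristic cycle of $F$ is the conormal space
of $\cW$, with multiplicity one. Hence $\widehat F$ is, up to a shift, the
intersection complex of a local system of rank one on an open subset of $S$.
Over $\Fbb_2$ such a local system is trivial, so $\widehat F$ is a shift of
$\cI_S$. The set $S\cap\{\re\sigma<0\}$ is open in $S$ and nonempty, so its
top intersection cohomology group with compact supports is nonzero. Thus
\begin{equation}\label{nonzero}
R\Gamma_c(\{\re\sigma<0\},\widehat F)\ne0\quad.
\end{equation}

On the other hand, consider the restrictions
$$F_{(0,0)}=R\Gamma(V,F)\longrightarrow R\Gamma(\{s=1\},F)
=R\Gamma(Y,\cI_Y)\longrightarrow F_{(0,1)}\quad.$$
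The first is an isomorphism because $F$ is monodromic and $\varphi F=0$. The
second is an isomorphism because $Y$ is homeomorphic to a cone, with $0$ as
the vertex. By Fourier inversion, their composition is, up to a shift, the
restriction
$$R\Gamma_c(V^\vee,\widehat F)\longrightarrow
R\Gamma_c(\{\re\sigma\ge0\},\widehat F)\quad.$$
This contradicts \eqref{nonzero}.
\end{proof}

\subsection{}
We can now collect our results.

\begin{theorem}\label{rigid}
Let $Y\subset\Cbb^N$ be an irreducible algebraic variety which is bi-Lipschitz
homeomorphic to a cone, by a map fixing the origin. If $\Pbb C(Y)$ is
admissible, then $Y$ is a cone.
\end{theorem}

\begin{proof}
Combine Corollary~\ref{ab} and Proposition~\ref{cd}.
\end{proof}

\begin{theorem}\label{main}
Let $\cX$ be a uniformly bi-Lipschitz family of complex analytic germs, for
example a bi-Lipschitz trivial one, of any dimension and codimension. Assume
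that for small $t\ne0$ every irreducible component of $\Pbb C(X_t)$ is
admissible. Then $\mult_0X_t=\mult_0X_0$ for all small $t$.
\end{theorem}

\begin{proof}
Otherwise, Proposition~\ref{bubble} would produce a variety contradicting
Theorem~\ref{rigid}.
\end{proof}

Two of the four conditions may be checked on the special fiber.

\begin{corol}
Let $X_0$ be a germ such that each component of $\Pbb C(X_0)$ is nonsingular
or has no rational intersection cohomology in odd degrees. Then every
uniformly bi-Lipschitz family with special fiber $X_0$ is equimultiple.
\end{corol}

\begin{proof}
By \S\ref{conv}, the components of $C(X_t)$ are bi-Lipschitz homeomorphic to
those of $C(X_0)$, and (d) is preserved. So is (b): by the Gysin sequence and
the hard Lefschetz theorem, it amounts to the vanishing of the rational
intersection cohomology of the punctured cone in odd degrees $\le m$.
\end{proof}

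For example, the germs constructed in \cite{BFSV} are the products of a linear
space with cones over $\Pbb^1\times\Pbb^1$, and they satisfy (b) by
Example~\ref{exadm}. Each of them is bi-Lipschitz homeomorphic to germs of
infinitely many different multiplicities, but all of its bi-Lipschitz trivial
deformations are equimultiple.

\subsection{}\label{left}
We do not know whether admissibility can be dropped from Theorems~\ref{rigid}
and~\ref{main}. A variety $Z$ which is not admissible must be singular, have
no vanishing cohomology, and have both torsion and rational classes of odd
degree in its intersection cohomology. The projective cone over the product of
an Enriques surface and an elliptic curve is an example.

Theorem~\ref{product} still applies in such cases. It bounds the ratio
$\deg Y/\mult_0Y$ by $\tau(Z_0)$, and it shows that a conical variety is a
cone if and only if
$$\tau(Z_\infty)\ge\tau(Z_0)\quad.$$
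A proof of this inequality for all conical varieties would therefore show that
every bi-Lipschitz trivial family is equimultiple.

\begin{thebibliography}{BFSV}

\bibitem[BFSV]{BFSV} L.~Birbrair, A.~Fernandes, J.~E.~Sampaio, M.~Verbitsky,
{\em Multiplicity of singularities is not a bi-Lipschitz invariant}, Math.
Ann. 377 (2020).

\bibitem[Br]{Br} J.-L.~Brylinski, {\em Transformations canoniques, dualit\'e
projective, th\'eorie de Lefschetz, transformations de Fourier et sommes
trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem[Ch]{Ch} E.~M.~Chirka, {\em Complex analytic sets}, Kluwer, 1989.

\bibitem[Co]{Co} G.~Comte, {\em Multiplicity of complex analytic sets and
bilipschitz maps}, in: Real analytic and algebraic singularities, Pitman Res.
Notes Math. Ser. 381, 1998.

\bibitem[dCM]{dCM} M.~A.~de Cataldo, L.~Migliorini, {\em The Hodge theory of
algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

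\bibitem[FS1]{FS1} A.~Fernandes, J.~E.~Sampaio, {\em Multiplicity of analytic
hypersurface singularities under bi-Lipschitz homeomorphisms}, J. Topol. 9
(2016).

\bibitem[FS2]{FS2} A.~Fernandes, J.~E.~Sampaio, {\em On Lipschitz rigidity of
complex analytic sets}, J. Geom. Anal. 30 (2020).

\bibitem[FFS]{FFS} J.~Fern\'andez de Bobadilla, A.~Fernandes, J.~E.~Sampaio,
{\em Multiplicity and degree as bi-Lipschitz invariants for complex sets},
J. Topol. 11 (2018).

\bibitem[FK]{FK} J.~Fern\'andez de Bobadilla, J.~Koll\'ar, {\em Homotopically
trivial deformations}, J. Singul. 5 (2012).

\bibitem[FP]{FP} J.~Fern\'andez de Bobadilla, T.~Pe\l ka, {\em Symplectic
monodromy at radius zero and equimultiplicity of $\mu$-constant families},
Ann. of Math. 200 (2024).

\bibitem[GM]{GM} M.~Goresky, R.~MacPherson, {\em Intersection homology II},
Invent. Math. 72 (1983).

\bibitem[Hi]{Hi} H.~Hironaka, {\em Normal cones in analytic Whitney
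stratifications}, Publ. Math. IH\'ES 36 (1969).

\bibitem[Hu]{Hu} J.~Huh, {\em Milnor numbers of projective hypersurfaces with
isolated singularities}, Duke Math. J. 163 (2014).

\bibitem[KS]{KS} M.~Kashiwara, P.~Schapira, {\em Sheaves on manifolds},
Springer, 1990.

\bibitem[Ma]{Ma} D.~B.~Massey, {\em A little microlocal Morse theory}, Math.
Ann. 321 (2001).

\bibitem[Pr]{Pr} D.~Prill, {\em Cones in complex affine space are
topologically singular}, Proc. Amer. Math. Soc. 18 (1967).

\bibitem[Sai]{Sai} M.~Saito, {\em Modules de Hodge polarisables}, Publ. RIMS
24 (1988); {\em Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem[Sam1]{Sam1} J.~E.~Sampaio, {\em Bi-Lipschitz homeomorphic subanalytic
sets have bi-Lipschitz homeomorphic tangent cones}, Selecta Math. 22 (2016).

\bibitem[Sam2]{Sam2} J.~E.~Sampaio, {\em The metric Zariski multiplicity
conjecture in dimension 4}, arXiv:2610.41954.

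\bibitem[Za]{Za} O.~Zariski, {\em Some open questions in the theory of
singularities}, Bull. Amer. Math. Soc. 77 (1971).

\end{thebibliography}

\end{document}
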